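# Functional domination through a noisy channel: exact constants in $f$-divergence inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** The functional domination theorem of Sason and Verdú gives the best constant in $D_f(P\|Q)\le K D_g(P\|Q)$, with or without bounds on $dP/dQ$. We determine the best constant in the more general inequality $D_f(PW\|QW)\le K D_g(P\|Q)$, where $W$ ranges over all channels with squared maximal correlation at most $\eta$. Here $g$ is any convex generator and $f''$ is monotone; their theorem is the endpoint $\eta=1$. The proof constructs, for each pair $(P,Q)$, a single channel that is extremal for all $f$ with nonincreasing $f''$. As a consequence, the relative-entropy contraction coefficient satisfies
$$\eta_{\rm KL}(Q,W)\le \frac{\log\bigl(1+\rho^2(1/Q_{\min}-1)\bigr)}{\log(1/Q_{\min})},$$
and this bound is attained for every finite $Q$ and every value of the maximal correlation $\rho$. We also show that, for the standard smooth divergences, the best constant in the original inequality with $Q$ fixed depends only on the two smallest masses of $Q$.

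## 1. Setting and previous results

Logarithms are natural. A *generator* is a convex $f:(0,\infty)\to\mathbb R$ with $f(1)=0$. We put $f(0)=f(0+)\in(-\infty,\infty]$. For $P\ll Q$, let $X\sim Q$ and $Z=\frac{dP}{dQ}(X)$, so that $D_f(P\|Q)=\mathbb Ef(Z)$. We write $D$ for relative entropy, $|P-Q|=\mathbb E|Z-1|$, and $\mathscr H_\alpha$ for the Hellinger divergence with generator $(t^\alpha-1)/(\alpha-1)$. We set $\mathscr H_1=D$.

Let $W$ be a channel (Markov kernel) with input $X$ and output $U$. Then
$$D_f(PW\|QW)=\mathbb Ef(Y),\qquad Y=\mathbb E[Z\mid U].$$
The squared maximal correlation and the relative-entropy contraction coefficient are
$$\rho^2(Q,W)=\sup_{0<\operatorname{Var}\varphi(X)<\infty}\frac{\operatorname{Var}\mathbb E[\varphi(X)\mid U]}{\operatorname{Var}\varphi(X)},\qquad \eta_{\rm KL}(Q,W)=\sup_{0<D(P\|Q)<\infty}\frac{D(PW\|QW)}{D(P\|Q)}.$$

**Functional domination.** Let $I\subset[0,\infty)$ be an interval with $1$ in its interior. Sason and Verdú [1, Theorems 1 and 6] proved that if $g>0$ off $1$ and $dP/dQ\in I$, then
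$$D_f(P\|Q)\le\Bigl(\sup_{t\in I\setminus\{0,1\}}\frac{f(t)}{g(t)}\Bigr)D_g(P\|Q).\tag{1}$$
The constant is optimal over all such pairs when $f'(1)=g'(1)=0$.

Joint ranges of divergences were characterized by Harremoës and Vajda [2] and by Guntuboyina, Saha and Schiebinger [3]. Binette [4] found the optimal constant when $D_g$ is total variation and $I$ is bounded. Recently Sason [5] found the sharp bound on $D$ in terms of the two $\chi^2$-divergences. All these results compare divergences of one and the same pair.

**Contraction.** Let $Q$ be positive on a finite alphabet with at least two letters, and let $q=\min_xQ(x)$. Ahlswede and Gács [6] proved $\eta_{\rm KL}\ge\rho^2$. The best upper bounds in terms of $Q$ and $\rho^2$ that I know of are the following.

* Sason and Verdú [1, §VI-C] obtained $\eta_{\rm KL}\le\rho^2/q$, improving an earlier bound of Makur and Zheng.
* Makur and Zheng [7] refined this to $\eta_{\rm KL}\le 2\rho^2/(q\,\phi(\pi_Q))$. Here $\pi_Q=\max_A\min\{Q(A),1-Q(A)\}$ and $\phi(p)=\frac1{1-2p}\log\frac{1-p}p$.
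* Combining $D\le\chi^2$ with [1, Theorem 9] gives $\eta_{\rm KL}\le\rho^2\frac{(M-1)^2}{M\log M-M+1}$, where $M=1/q$.
* Miclo's inequality [8] and the log-Sobolev bound of Diaconis and Saloff-Coste [9] give $\eta_{\rm KL}\le1-\frac{1-2q}{\log(1/q-1)}(1-\rho^2)$. See [10] for a survey.

## 2. New results

For $0\le a<1<b$, define the second divided difference
$$f[a,1,b]=\frac1{b-a}\Bigl(\frac{f(a)}{1-a}+\frac{f(b)}{b-1}\Bigr)\in[0,\infty].$$

**Theorem 1 (functional domination through a channel).** *Let $f,g$ be generators, let $I\subset[0,\infty)$ be an interval with $1$ in its interior, and let $0<\eta\le1$ and $0<K<\infty$. Consider the following statement, on arbitrary alphabets:*
$$D_f(PW\|QW)\le K\,D_g(P\|Q)\quad\text{whenever }\tfrac{dP}{dQ}\in I\ \ Q\text{-a.s. and }\rho^2(Q,W)\le\eta.\tag{2}$$

*(a) If $f$ has a concave derivative, then (2) holds if and only if*
$$\eta\,f[a,\,1,\,1+\eta(b-1)]\le K\,g[a,1,b]\qquad\text{for all }a<1<b\text{ in }I.\tag{3}$$

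*(b) If $f$ has a convex derivative, the same is true with $\eta\,f[1-\eta(1-a),\,1,\,b]$ on the left of (3).*

*(c) If $\eta=1$, then (2) and (3) are equivalent for every generator $f$.*

Parts (a) and (b) for $\eta<1$ are new. They allow $D_f$ to be relative entropy in either direction, any Hellinger divergence, the Jeffreys, Jensen–Shannon or Marton divergence, or triangular discrimination. Nothing beyond convexity is required of $g$. Section 6 shows that for $\eta<1$ some hypothesis on $f$ is necessary for the best constant to be determined by binary inputs.

Part (c) is essentially known (compare [2]) and recovers (1) with its optimality. Indeed, suppose $f'(1)=g'(1)=0$ and $g>0$ off $1$. Then $f[a,1,b]/g[a,1,b]$ is a weighted mean of $f(a)/g(a)$ and $f(b)/g(b)$. It tends to the first as $b\downarrow1$ and to the second as $a\uparrow1$.

Theorem 1 rests on an exact result for each individual pair $(P,Q)$. Put $H(s)=\mathbb E(Z\wedge s)$ for $s\ge0$. This function is continuous, concave and nondecreasing, with $H(0)=0$, $H(\infty)=1$ and $H(s)\le s$. Hence for $u\in(0,1)$ there is a unique $T(u)\ge u$ with $H(T(u))=u$.

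**Theorem 2 (the extremal channel).** *For every $P\ll Q$, every $0<\eta\le1$, and every generator $f$ with concave derivative,*
$$\max_{W:\ \rho^2(Q,W)\le\eta}D_f(PW\|QW)=\int_0^1\Bigl[f'\bigl(\eta T(u)+(1-\eta)u\bigr)-f'(u)\Bigr]du.\tag{4}$$
*A single channel $W^*$, depending only on $P,Q,\eta$, attains the maximum for all such $f$. If $P\ne Q$, then $\rho^2(Q,W^*)=\eta$. For $\eta=1$, both sides of (4) equal $D_f(P\|Q)$.*

For $1<M<\infty$ define
$$\theta_1(\eta,M)=\frac{\log(1+\eta(M-1))}{\log M},\qquad \theta_\alpha(\eta,M)=\frac{(1+\eta(M-1))^{\alpha-1}-1}{M^{\alpha-1}-1}\quad(\alpha\ne1).$$

**Corollary 3.** *Suppose $dP/dQ\le M$ and $\rho^2(Q,W)\le\eta$. Then for $0<\alpha\le2$,*
$$\mathscr H_\alpha(PW\|QW)\le\theta_\alpha(\eta,M)\,\mathscr H_\alpha(P\|Q).$$
*For $1\le\alpha\le2$, the Rényi divergence satisfies $D_\alpha(PW\|QW)\le\theta_1(\eta,M)\,D_\alpha(P\|Q)$. Equality holds in both when $dP/dQ\in\{0,M\}$ and $W=W^*$.*

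**Corollary 4.** *Let $Q$ be positive on a finite alphabet with at least two letters, and let $q=\min_xQ(x)$. As $W$ ranges over all channels, the set of pairs $\bigl(\rho^2(Q,W),\eta_{\rm KL}(Q,W)\bigr)$ is exactly*
$$\Bigl\{(x,y):\ 0\le x\le1,\quad x\le y\le\frac{\log(1+x(1/q-1))}{\log(1/q)}\Bigr\}.$$

Thus no better bound in terms of $Q$ and $\rho^2$ exists. The upper boundary is strictly concave in $x$. Each of the four upper bounds in §1 is affine in $x$ and meets this boundary at $x=0$ or $x=1$. So Corollary 4 strictly improves all four, for every $Q$ and every $0<\rho^2<1$.

For example, take $Q$ uniform on $1000$ letters and $\rho^2=0.01$. The first three bounds exceed $1$ and the fourth is about $0.857$. The exact maximum is about $0.347$.

**Corollary 5 (reverse Pinsker inequality through a channel).** *Let $f$ have a concave derivative. Let $0\le m<1<M<\infty$ with $f(m)<\infty$, and put $c=1+\eta(M-1)$. If $m\le dP/dQ\le M$ and $\rho^2(Q,W)\le\eta$, then*
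$$D_f(PW\|QW)\le\frac{\eta(M-m)}{2(c-m)}\Bigl(\frac{f(m)}{1-m}+\frac{f(c)}{c-1}\Bigr)|P-Q|,$$
*and the constant is optimal.*

At $\eta=1$ this is Binette's inequality [4], which for relative entropy is the bound in [1, §VI-A].

The last result sharpens (1) in its original setting, without a channel. For a positive $Q$ on a finite alphabet, let
$$K_{f,g}(Q)=\sup\Bigl\{\frac{D_f(P\|Q)}{D_g(P\|Q)}:\ P>0,\ P\ne Q\Bigr\}.$$
Inequality (1) gives only an upper bound on this number.

**Theorem 6 (fixed reference measure).** *Let $f,g\in C^2(0,\infty)$ be generators such that $g''>0$ and $f''/g''$ takes no value more than twice. Let $Q$ be positive on a finite alphabet with at least three letters, and let $q_1\le q_2$ be its two smallest masses. Then*
$$K_{f,g}(Q)=K_{f,g}\bigl((q_1,\,q_2,\,1-q_1-q_2)\bigr).$$

The exact constant is therefore a supremum over two real variables, whatever the alphabet size.

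The hypothesis holds for any two distinct divergences among the Hellinger divergences (including $D$ and $\chi^2$), reverse relative entropy, Jeffreys, Jensen–Shannon, and triangular discrimination. For these, $f''/g''=Ct^i(1+t)^j$ with real $(i,j)\neq(0,0)$, and such a function has at most one critical point.

When $Kg-f$ is convex on one side of $1$, a reduction to the lightest letter follows from the half-convex function theorem of Cîrtoaje and Baiesu [11]. Theorem 6 does not need this convexity.

## 3. Proof of Theorem 2

### Step 1: the channel

For $s\ge0$ put
$$F(s)=\mathbb P(Z\le s),\qquad A(s)=1-(1-\eta)F(s)\in[\eta,1],$$
$$\tau(s)=\int_0^sA(r)\,dr=\eta s+(1-\eta)H(s).$$
The function $\tau$ is an increasing bijection of $[0,\infty)$.

The function $\eta/A$ is nondecreasing and right-continuous, and tends to $1$. So there is a random variable $S\ge0$, independent of $X$, with $\mathbb P(S\le s)=\eta/A(s)$ for $s\ge0$. Let $W^*$ be the channel with output
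$$U^*=\max(Z,S).$$
Equivalently, $U^*$ is the maximum of $Z$ and $N$ independent copies of $Z$, where $\mathbb P(N=k)=\eta(1-\eta)^k$ for $k\ge 0$.

The distribution function $G$ of $U^*$ satisfies $G=\eta F/A$ and $1-G=(1-F)/A$. We claim that for every $s\ge0$,
$$\mathbb P(Z>s\mid U^*)=A(s)\,\mathbf 1\{U^*>s\}.\tag{5}$$
It suffices to integrate both sides over each event $\{U^*\le r\}$. For $r\le s$ both integrals vanish. For $r>s$ the claim reads
$$\bigl(F(r)-F(s)\bigr)\frac{\eta}{A(r)}=A(s)\bigl(G(r)-G(s)\bigr).$$
This holds because $F(r)A(s)-F(s)A(r)=F(r)-F(s)$.

For $s\le r$, (5) gives
$$\begin{aligned}\operatorname{Cov}\bigl(\mathbb P(Z>s\mid U^*),\,\mathbb P(Z>r\mid U^*)\bigr)&=A(s)A(r)\,G(s)\bigl(1-G(r)\bigr)\\&=\eta\,F(s)\bigl(1-F(r)\bigr)\\&=\eta\operatorname{Cov}\bigl(\mathbf 1\{Z>s\},\mathbf 1\{Z>r\}\bigr).\end{aligned}$$
These indicators and the constants span a dense subspace of the square-integrable functions of $Z$. Hence
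$$\operatorname{Var}\mathbb E[\varphi(Z)\mid U^*]=\eta\operatorname{Var}\varphi(Z)\qquad\text{whenever }\varphi(Z)\in L^2.\tag{6}$$

For a function of $X$, first condition on $Z$. This does not increase the variance and does not change the conditional expectation given $U^*$. So $\rho^2(Q,W^*)\le\eta$, with equality if $Z$ is not constant.

Let $Y^*=\mathbb E[Z\mid U^*]$. Integrating (5) over the threshold gives
$$Y^*=\tau(U^*),\qquad\mathbb E[Z\wedge s\mid U^*]=\tau(U^*\wedge s)=Y^*\wedge\tau(s).\tag{7}$$

### Step 2: comparison with an arbitrary channel

Let $\rho^2(Q,W)\le\eta$. Fix $s\ge0$ and put $V=\mathbb E[Z\wedge s\mid U]$. Then $V\le Y$ and $\mathbb EV=H(s)$, so
$$\mathbb E\bigl(\tau(s)-Y\bigr)_+^2\le\mathbb E\bigl(\tau(s)-V\bigr)^2\le\bigl(\tau(s)-H(s)\bigr)^2+\eta\operatorname{Var}(Z\wedge s).$$
For $W=W^*$, the first inequality is an equality by (7), and the second is an equality by (6). Since $\tau$ is onto,
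$$\mathbb E(x-Y)_+^2\le\mathbb E(x-Y^*)_+^2\qquad\text{for all }x\ge0.\tag{8}$$

### Step 3: from (8) to divergences

This step is the standard argument for third-order stochastic dominance [12]. Let $f''$ denote the right derivative of $f'$. It is nonnegative and nonincreasing.

For a random variable $R\ge0$ with mean $1$, put
$$e_R(t)=t\wedge1-\mathbb E(R\wedge t)=\mathbb E(t-R)_+-(t-1)_+\ge0.$$
Taylor's formula gives, for $r\ge0$,
$$f(r)-f'(1)(r-1)=\int_0^1f''(t)(t-r)_+\,dt+\int_1^\infty f''(t)(r-t)_+\,dt.$$
By Tonelli's theorem we obtain the usual integral representation (compare [1, §VII-B]):
$$\mathbb Ef(R)=\int_0^\infty f''(t)\,e_R(t)\,dt\in[0,\infty].\tag{9}$$

Also $2\int_0^xe_R=\mathbb E(x-R)_+^2-(x-1)_+^2$. So (8) gives $\int_0^xe_Y\le\int_0^xe_{Y^*}$ for all finite $x$, and hence also for $x=\infty$.

Each level set $\{f''>\lambda\}$ is empty or is an interval with left endpoint $0$. Integrating over $\lambda>0$ and using (9) yields $\mathbb Ef(Y)\le\mathbb Ef(Y^*)$.

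### Step 4: the value

The number $e_{Y^*}(t)$ is the length of the interval $\{u\in(0,1):\mathbb E(Y^*\wedge t)<u<t\}$. By (7), $\mathbb E(Y^*\wedge\tau(s))=H(s)$. Therefore
$$\mathbb E(Y^*\wedge t)<u\iff t<\tau(T(u))=\eta T(u)+(1-\eta)u.$$
By (9) and Tonelli's theorem,
$$\mathbb Ef(Y^*)=\int_0^1\int_u^{\eta T(u)+(1-\eta)u}f''(t)\,dt\,du,$$
which is (4). If $\eta=1$, then $S=0$ and $Y^*=Z$. ∎

## 4. Proof of Theorem 1

For $a<1<b$, let $\mu_{a,b}$ be the law on $\{a,b\}$ with mean $1$. Then
$$\int f\,d\mu_{a,b}=(1-a)(b-1)\,f[a,1,b].$$
So (3) says exactly that
$$\int f\,d\mu_{a,\,1+\eta(b-1)}\le K\int g\,d\mu_{a,b}.\tag{10}$$

Let $\mu$ be the law of $Z$. We may assume $\mu\ne\delta_1$. We use the classical decomposition of $\mu$ as a mixture of laws with mean $1$ on at most two points:
$$\mu=\mu(\{1\})\,\delta_1+\iint_{a<1<b}\mu_{a,b}\;\Lambda(da,db),\qquad\Lambda(da,db)=\frac{(b-a)\,\mu(da)\,\mu(db)}{\mathbb E(Z-1)_+}.\tag{11}$$
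It follows directly from $\mathbb E(Z-1)_+=\mathbb E(1-Z)_+$.

**Part (c).** If (10) holds, integrate it against $\Lambda$ and use $\mathbb Ef(Y)\le\mathbb Ef(Z)$. Conversely, apply (2) to a binary pair with $Z\sim\mu_{a,b}$ and the identity channel.

**Part (a).** Let $\Phi(\mu)$ be the right side of (4). The key point is that $\Phi$ is convex in $\mu$. By Tonelli's theorem,
$$\Phi(\mu)=\int_0^1\int_u^{T(u)}\eta f''\bigl(\eta s+(1-\eta)u\bigr)\,ds\,du=\int_0^\infty\Gamma_s\bigl(H(s)\bigr)\,ds,$$
where
$$\Gamma_s(v)=\int_v^{s\wedge1}\eta f''\bigl(\eta s+(1-\eta)u\bigr)\,du,\qquad0\le v\le s\wedge1.$$
For $s>0$, the function $\Gamma_s$ is finite and nonnegative. It is convex because $f''$ is nonincreasing. Moreover, $H(s)=\int(z\wedge s)\,\mu(dz)$ is linear in $\mu$, and $\Phi(\delta_1)=0$. Applying Jensen's inequality to the mixture (11) for each $s$, and integrating in $s$, gives
$$\Phi(\mu)\le\iint\Phi(\mu_{a,b})\,\Lambda(da,db).$$

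If $Z\sim\mu_{a,b}$, then $U^*\in\{a,b\}$. By (7), $Y^*$ takes the values $\tau(a)=a$ and $\tau(b)=1+\eta(b-1)$. Hence
$$Y^*\sim\mu_{a,\,1+\eta(b-1)},\qquad\Phi(\mu_{a,b})=\int f\,d\mu_{a,\,1+\eta(b-1)}.\tag{12}$$
Together with Theorem 2, this shows that every channel with $\rho^2(Q,W)\le\eta$ satisfies
$$\mathbb Ef(Y)\le\iint\Bigl(\int f\,d\mu_{a,\,1+\eta(b-1)}\Bigr)\Lambda(da,db).\tag{13}$$

If (10) holds, the right side of (13) is at most $K\,\mathbb Eg(Z)$, which proves (2). Conversely, (2) applied to a binary pair with $Z\sim\mu_{a,b}$ and its channel $W^*$ gives (10), by (12).

**Part (b).** Since $f'$ is convex and nondecreasing, $f$ and $f'$ have finite limits at $0$. Extend $f$ to $(-\infty,0)$ along its tangent at $0$.

Suppose first that $Z\le B$ for some $1<B<\infty$. Put
$$\tilde Z=\frac{B-Z}{B-1},\qquad\tilde f(z)=f\bigl(B-(B-1)z\bigr).$$
Then $\tilde Z$ is a probability density with respect to $Q$, and $\tilde f$ is a generator with concave derivative. Also $\tilde f(\mathbb E[\tilde Z\mid U])=f(Y)$.

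This reflection fixes $1$ and carries the decomposition (11) for $Z$ to that for $\tilde Z$, exchanging upper and lower points. So (13) for $\tilde Z$ and $\tilde f$ reads
$$\mathbb Ef(Y)\le\iint\Bigl(\int f\,d\mu_{1-\eta(1-a),\,b}\Bigr)\Lambda(da,db).$$
By (12), some admissible channel attains equality when $Z\sim\mu_{a,b}$. This proves necessity, and it proves sufficiency for bounded $Z$.

For unbounded $Z$, let $Z_n$ equal $Z$ on $\{Z\le n\}$ and $\mathbb E[Z\mid Z>n]$ on $\{Z>n\}$. Then $Z_n$ is a bounded density with values in $I$, and $\mathbb Eg(Z_n)\le\mathbb Eg(Z)$ by Jensen's inequality. Since $Z_n\to Z$ in $L^1$, a subsequence of $\mathbb E[Z_n\mid U]$ converges almost surely to $Y$. Fatou's lemma, applied to $f(t)-f'(1)(t-1)\ge0$, gives $\mathbb Ef(Y)\le K\,\mathbb Eg(Z)$. ∎

## 5. Proofs of the corollaries

**Corollary 3.** Put $\xi(u)=T(u)/u-1$. Since $Z\le M$, we have $Z\wedge s\ge sZ/M$ for $0\le s\le M$. Thus $H(s)\ge s/M$ on that range, and $0\le\xi\le M-1$. If $Z\in\{0,M\}$, then $\xi\equiv M-1$.

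Let $\psi_\alpha(\xi)=\int_0^\xi(1+x)^{\alpha-2}dx$. The generator of $\mathscr H_\alpha$ has second derivative $\alpha t^{\alpha-2}$, which is nonincreasing for $0<\alpha\le2$. So Theorem 2 gives
$$\mathscr H_\alpha(P\|Q)=\int_0^1\alpha u^{\alpha-1}\psi_\alpha(\xi(u))\,du,\qquad\mathscr H_\alpha(PW\|QW)\le\int_0^1\alpha u^{\alpha-1}\psi_\alpha(\eta\xi(u))\,du,\tag{14}$$
with equality for $W^*$.

Now $\psi_\alpha(\eta\xi)=\int_0^\xi\eta(1+\eta x)^{\alpha-2}dx$. The ratio of this integrand to that of $\psi_\alpha(\xi)$ is $\eta\bigl(\frac{1+x}{1+\eta x}\bigr)^{2-\alpha}$, which is nondecreasing in $x$. Hence $\psi_\alpha(\eta\xi)/\psi_\alpha(\xi)$ is nondecreasing in $\xi$. Its value at $\xi=M-1$ is $\theta_\alpha(\eta,M)$. This proves the first claim.

The case $\alpha=1$ of this pointwise bound reads $1+\eta\xi\le(1+\xi)^{\theta_1}$, where $\theta_1=\theta_1(\eta,M)\le1$. For $1<\alpha\le2$, use $e^{(\alpha-1)D_\alpha}=1+(\alpha-1)\mathscr H_\alpha$, then (14), and then Jensen's inequality for the probability density $\alpha u^{\alpha-1}$:
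$$e^{(\alpha-1)D_\alpha(PW\|QW)}\le\int_0^1\alpha u^{\alpha-1}(1+\xi(u))^{\theta_1(\alpha-1)}du\le e^{\theta_1(\alpha-1)D_\alpha(P\|Q)}.$$
All these inequalities are equalities when $\xi\equiv M-1$ and $W=W^*$. ∎

**Corollary 4.** If $\rho^2=0$, then $U$ is independent of $X$ and $\eta_{\rm KL}=0$. So let $0<x\le1$.

Every $P$ satisfies $dP/dQ\le1/q$. Corollary 3 therefore gives $\eta_{\rm KL}\le\theta:=\theta_1(x,1/q)$ whenever $\rho^2=x$. The bound $\eta_{\rm KL}\ge\rho^2$ is from [6].

Let $W^*$ be the channel of Theorem 2 for $\eta=x$ and $P$ the point mass at a lightest letter. Then $\rho^2(Q,W^*)=x$, and $\eta_{\rm KL}(Q,W^*)=\theta$ by the equality case of Corollary 3.

The erasure channel with erasure probability $1-x$ multiplies every variance and every relative entropy by exactly $x$. Use $W^*$ with probability $\lambda$ and this erasure channel otherwise, and append the choice to the output. The resulting channel has $\rho^2=x$ and $\eta_{\rm KL}=\lambda\theta+(1-\lambda)x$. As $\lambda$ ranges over $[0,1]$, this fills the region. ∎

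As a check, let $Q$ be uniform on $n$ letters, and let $W$ output a uniformly random $k$-subset containing the input. Then $\rho^2=(n-k)/(k(n-1))$, and Corollary 4 gives $\eta_{\rm KL}\le\log(n/k)/\log n$. This is the exact value found for that channel by Bristiel and Caputo [13, Theorem 1.1].

**Corollary 5.** For $g(t)=|t-1|$ we have $g[a,1,b]=2/(b-a)$. Put $c_b=1+\eta(b-1)$. By Theorem 1(a), the optimal constant is the supremum over $m\le a<1<b\le M$ of
$$\frac\eta2\,(b-a)\,f[a,1,c_b]=\frac\eta2\cdot\frac{b-a}{\eta(b-a)+(1-\eta)(1-a)}\cdot\Bigl(\frac{f(a)}{1-a}+\frac{f(c_b)}{c_b-1}\Bigr).$$
The number $2f[a,1,c_b]$ is the average of $f''(\lambda_1a+\lambda_2+\lambda_3c_b)$ over the probability simplex. Since $f''$ is nonincreasing, the left side is nonincreasing in $a$. The factors on the right are nonnegative and nondecreasing in $b$. So the supremum is attained at $(a,b)=(m,M)$. ∎

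## 6. Binary inputs do not suffice for every $f$

Take $f(t)=g(t)=(t-2)_+$, $I=[0,3]$ and $\eta=1/4$. We show that (2) holds with $K=1/2$ for binary inputs, but fails for every $K<1$ on three letters.

Let $Z\sim\mu_{a,b}$. If $b\le2$, both divergences vanish. If $2<b\le3$, then $(y-2)_+\le(y-1)^2(b-2)/(b-1)^2$ on $[a,b]$. Also $\operatorname{Var}Y\le\eta(1-a)(b-1)$. Therefore
$$\mathbb Ef(Y)\le\frac{\eta(1-a)(b-2)}{b-1}=\eta\,\frac{b-a}{b-1}\,\mathbb Ef(Z)\le\tfrac12\,\mathbb Ef(Z).$$

Now let $Z$ take the values $0,2,3$ with probabilities $\frac{1+\varepsilon}2,\frac{1-3\varepsilon}2,\varepsilon$. Let $U\in\{0,1\}$, with $w=\mathbb P(U=1\mid Z)$ equal to $0,\frac13,1$ respectively. Since maximal correlation is symmetric and $U$ is binary,
$$\rho^2=\frac{\operatorname{Var}w}{\mathbb Ew\,(1-\mathbb Ew)}\longrightarrow\frac15<\eta\qquad(\varepsilon\to0).$$
Nevertheless, $\mathbb Ef(Y)\ge\mathbb E[(Z-2)w]=\varepsilon=\mathbb Ef(Z)$.

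For $\eta<1$ and generators $f$ outside the two classes of Theorem 1, this paper does not determine the best constant in general.

## 7. Proof of Theorem 6

Let $K_3=K_{f,g}((q_1,q_2,1-q_1-q_2))$. This is the supremum of $D_f(P\|Q)/D_g(P\|Q)$ over those positive $P\ne Q$ for which $P/Q$ is constant off the two lightest letters. So $K_3\le K_{f,g}(Q)$. Letting such $P$ tend to $Q$ shows that $K_3\ge\kappa_0:=f''(1)/g''(1)$.

**A compact relaxation.** Fix a positive $P\ne Q$, and let $m=\min Z>0$. The minimum and maximum of $Z$ occur at distinct letters. Their $Q$-masses are therefore at least $u$ and $v$ respectively, where $(u,v)$ is one of $(q_1,q_2)$ and $(q_2,q_1)$. So the law of $Z$ belongs to the set $\mathcal L$ of laws with mean $1$ of the form
$$\mu=u\delta_a+v\delta_b+(1-u-v)\nu,\qquad m\le a\le b,\quad\nu\text{ a probability measure on }[a,b].$$
Since $b\le1/v$, the set $\mathcal L$ is weakly compact.

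The ratio $\int f\,d\mu\big/\int g\,d\mu$ is continuous on $\mathcal L\setminus\{\delta_1\}$. If $\mu\to\delta_1$ in $\mathcal L$, then $a,b\to1$, and the ratio tends to $\kappa_0$ by Taylor's formula. So the ratio extends continuously to $\mathcal L$ and has a maximum $\kappa$. It suffices to prove $\kappa\le K_3$, and we may assume $\kappa>\kappa_0$.

Let $\mu$ be a maximizer, so that $a<1<b$. Put $h=\kappa g-f$. Then
$$\int h\,d\mu'\ge0\quad\text{for all }\mu'\in\mathcal L,\qquad\int h\,d\mu=0.\tag{15}$$

Let $t$ be the mean of $\nu$. If $h(t)\le\int h\,d\nu$, then replacing $\nu$ by $\delta_t$ gives another maximizer. That maximizer is the law of a positive density that is constant off the two lightest letters, so $\kappa\le K_3$. It remains to rule out the case $h(t)>\int h\,d\nu$.

**Reduction to finitely many atoms.** In this case $\nu$ is not a point mass, so $a<t<b$. By (15), $\nu$ minimizes $\int h\,d\nu$ among laws on $[a,b]$ with mean $t$. The minimum equals the value at $t$ of the convex envelope of $h$ on $[a,b]$.

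Let $\ell$ be a supporting line of this envelope at $t$, and put $k=h-\ell$. Then $k\ge0$ on $[a,b]$, and $k=0$ on the support of $\nu$. Choose $y<t<z$ in that support, and replace $\nu$ by the law on $\{y,z\}$ with mean $t$. The new $\mu$ still satisfies (15).

**Every atom of $\mu$ is a local minimum of $k$ on $[m,\infty)$.** Move one atom $x$ to a nearby point $x'\ge m$. Restore the mean by transferring a small mass between the atoms $y$ and $z$, using the new position if $x$ is one of them.

The resulting law $\mu'$ lies in $\mathcal L$. Indeed, an extreme atom either keeps its mass or is one of $y,z$, and in the latter case its mass was strictly above the required $u$ or $v$. Since $k(y)=k(z)=0$,
$$0\le\int h\,d(\mu'-\mu)=\int k\,d(\mu'-\mu)=\mu'(\{x'\})\bigl(k(x')-k(x)\bigr).$$
So $k(x')\ge k(x)$, as claimed.

**The function $k$ has at most two local minima on $[m,\infty)$.** Suppose $x_1<x_2<x_3$ are local minima. Then $k'$ vanishes at $x_2$, at $x_3$, and at a maximum point in each of $(x_1,x_2)$ and $(x_2,x_3)$. By Rolle's theorem, $k''=g''\cdot(\kappa-f''/g'')$ has three zeros, contrary to the hypothesis.

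**Conclusion.** It follows that $y$ and $z$ are the only atoms of $\mu$. Hence
$$\ell(1)=\int\ell\,d\mu=\int h\,d\mu=0=h(1).$$
Thus $k(1)=0$. Since $k\ge0$ on $[a,b]=[y,z]$ and $y<1<z$, the point $1$ is a third local minimum of $k$. This contradiction completes the proof. ∎
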